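\documentclass[pra,10pt]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Divergent bulk viscosities for cold Fermi superfluids close to the unitary limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the three bulk viscosity coefficients of a cold Fermi superfluid, keeping both the phonons and the fermionic quasiparticles of gap $\Delta$. The latter are usually discarded because they are exponentially rare. We show that they cannot be neglected in the static limit: they annihilate only in pairs, and the Boltzmann factors cancel. From two-sided bounds on the solution of the Boltzmann equation we obtain, at unitarity and for a convex phonon dispersion law, $\rho^2\zeta_3=\Delta^2/(9\cR T)$, where $\cR$ is the quasiparticle recombination coefficient. For either sign of the curvature this expression is a lower bound. Assuming that annihilation is a short range process, we bound $\cR$ at strong coupling and find that $\zeta_3$ diverges as $1/T$, up to slowly varying factors, instead of vanishing as $T^3$. Close to unitarity the ratios $\zeta_1/\zeta_3$ and $\zeta_2/\zeta_3$ are fixed by the gap and the speed of sound alone. We give all three coefficients in closed form in $4-\epsilon$ dimensions, where $\rho^2\zeta_3/n=25\Delta/(128\pi\epsilon T)$, and for a narrow resonance in three dimensions. The $T^3$ law is recovered at frequencies well above the recombination rate.
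\end{abstract}

\maketitle

\section{Introduction}

A gas of spin-$1/2$ fermions tuned to a broad Feshbach resonance has no length scale besides the distance between particles. At low temperature it is a superfluid, and the propagation and damping of its sound modes have been measured in uniform samples~\cite{Li,Yan}. The two-fluid equations that describe these experiments contain three bulk viscosity coefficients~\cite{Khal}. When the $s$-wave scattering length $a$ is infinite, conformal invariance forces $\zeta_1=\zeta_2=0$, but it leaves $\zeta_3$ undetermined~\cite{Son}.

The low temperature behavior of these coefficients was studied by Escobedo, Mannarelli and Manuel~\cite{EMM}, who took the phonons as the only excitations. For a convex dispersion law they found, in the relaxation time approximation, that $\zeta_3\propto T^3$, $\zeta_1\propto T^3/a$ and $\zeta_2\propto T^3/a^2$. The same approach has been applied to neutron stars~\cite{MTT}. The $T^3$ law survives when the phonon Boltzmann equation is solved exactly. This can be read from Castin's result for the diffusion coefficient of the condensate phase~\cite{Castin}, which is the Kubo integral of the chemical potential fluctuations and is thus proportional to $T\zeta_3$. The sign of the curvature at unitarity is still debated~\cite{KCS,Biss}. If the dispersion law is concave, the phonon number relaxes by five-phonon collisions, at a rate proportional to $T^9$ recently computed by Castin and Tsimokha~\cite{CT}. All these works leave out the fermionic quasiparticles, whose density is proportional to $e^{-\Delta/T}$.

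The opposite approximation, which keeps the quasiparticles and drops the phonons, is standard for $^3$He~\cite{WE}. Taillat and Kurkjian~\cite{TK} have solved the resulting kinetic equation for the weakly coupled gas. They found that $\zeta_3$ tends to a constant for $T\to0$, and noted that a low temperature theory has to include both kinds of excitations.

In this paper we include both, and find a behavior different from that of either approximation. A bulk viscosity is proportional to the number of excitations driven out of equilibrium and to the time they take to return to it. Two quasiparticles must meet in order to disappear, so this time grows as $e^{\Delta/T}$ and compensates for the small density. Moreover, a compression changes the gap and the temperature of the phonon gas at different rates, which drives the quasiparticle number out of equilibrium by a relative amount enhanced by $\Delta/T$. As a result the static coefficients diverge for $T\to0$. We obtain them in terms of the recombination coefficient $\cR$, without the relaxation time approximation. We then bound $\cR$ at strong coupling, and compute it in two controlled expansions.

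The compensation between a small density and a long relaxation time is known in other systems. It occurs for the rotons in Khalatnikov's theory of $^4$He~\cite{Khal}, whose method we use in Sec.~\ref{first}. Smith, Andreev and Spivak~\cite{SAS} pointed it out for the microwave absorption of superconductors, where recombination is described by the equations of Rothwarf and Taylor~\cite{RT}. To our knowledge its consequences for the viscosities of the unitary gas, and the values of $\cR$ needed to draw them, have not been obtained before.

The paper is organized as follows. In Sec.~\ref{hydro} we recall the dissipative hydrodynamics and set up the kinetic theory. In Sec.~\ref{bulk} we evaluate the quasiparticle contribution, first from the relaxation of their number and then from bounds on the Boltzmann equation. Section~\ref{recomb} is devoted to the recombination coefficient. The results close to unitarity are given in Sec.~\ref{unit}, and Sec.~\ref{concl} contains our conclusions. We set $\hbar=k_B=1$ until the last section.

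\section{Two-fluid hydrodynamics and kinetic theory for phonons and quasiparticles}\label{hydro}

\subsection{Dissipation in a non-relativistic superfluid}

We consider an unpolarized gas of fermions of mass $m$, with number density $n$, mass density $\rho=mn$ and entropy density $S$. The normal and superfluid velocities ${\bf v}_n$ and ${\bf v}_s$ define two rates of expansion,
\be
\theta_n=\nabla\cdot{\bf v}_n\,,\qquad \theta_s=\nabla\cdot[\rho_s({\bf v}_s-{\bf v}_n)]\,,
\ee
where $\rho_s$ is the superfluid density. To linear order the conservation of mass and entropy reads
\be\label{cont}
\dot\rho=-\rho\theta_n-\theta_s\,,\qquad \dot S=-S\theta_n\,.
\ee
The heat that these flows produce per unit volume and time is~\cite{Khal}
\be\label{D}
\cD=\zeta_2\theta_n^2+2\zeta_1\theta_n\theta_s+\zeta_3\theta_s^2\,.
\ee
We use this equation to identify the three coefficients. The conventions are those of Ref.~\cite{EMM}.

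\subsection{Kinetic theory}

For $T\ll\Delta$ and $T\ll mc_s^2$, with $c_s$ the speed of sound, the thermal excitations form a dilute gas whatever the strength of the interaction between the atoms. It consists of phonons, with energy $E_p=c_sp+Bp^3+\cdots$, and of spin-$1/2$ quasiparticles. Around unitarity the energy of the latter has its minimum at a momentum $p_0>0$~\cite{CR},
\be
E_p=\Delta+\frac{(p-p_0)^2}{2m_*}+\cdots\,.
\ee
With $z=\Delta/T$, the quasiparticle density and the phonon entropy are
\be\label{N}
\cN=\frac{p_0^2}{\pi^2}\sqrt{2\pi m_*T}\,e^{-z}\,,\qquad S_{\rm ph}=\frac{2\pi^2T^3}{45c_s^3}\,,
\ee
and the total entropy and heat capacity are
\be\label{SC}
S=S_{\rm ph}+\left(z+\tfrac32\right)\cN\,,\qquad
C=T\frac{\partial S}{\partial T}=3S_{\rm ph}+\left(z^2+z+\tfrac34\right)\cN\,.
\ee

We write the distribution function of either species as $f+f(1\pm f)\varphi/T$, where $f$ is the local equilibrium distribution and the upper sign refers to the phonons. We also introduce the scalar product
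\be
\langle\varphi,\psi\rangle=\sum\int\frac{d^3p}{(2\pi)^3}\,f(1\pm f)\,\varphi\psi\,,
\ee
where the sum runs over species and spin. The isotropic part of the linearized Boltzmann equation is~\cite{Khal,EMM}
\be\label{boltz}
{\cal L}\varphi=-s\,,\qquad
s=E_p\frac{\dot T}{T}-\frac{\partial E_p}{\partial\rho}\,\dot\rho+\frac p3\frac{\partial E_p}{\partial p}\,\theta_n\,.
\ee
Here $\dot T$ follows from Eq.~(\ref{cont}) and the equation of state, which ensures that $\langle E,s\rangle=0$. By detailed balance the collision operator ${\cal L}$ is symmetric, with quadratic form
\be
Q[\psi]=\langle\psi,{\cal L}\psi\rangle=\sum_{\rm collisions}\omega_{\rm eq}\Big(\sum_{\rm in}\psi-\sum_{\rm out}\psi\Big)^2 .
\ee
Each reversible collision is counted once, and $\omega_{\rm eq}$ is its one-way rate per unit volume in equilibrium. We write $Q[\varphi,\psi]$ for the associated bilinear form. The heat production is $Q[\varphi]/T$. Since $\langle\psi,s\rangle=-Q[\psi,\varphi]$, the Cauchy--Schwarz inequality gives the usual variational principle~\cite{Ziman},
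\be\label{var}
\cD=\frac1T\,\sup_\psi\frac{\langle\psi,s\rangle^2}{Q[\psi]}\,.
\ee

\section{Quasiparticle contribution to the bulk viscosity coefficients}\label{bulk}

The parity of the number of fermions is conserved, so the quasiparticle number changes only in steps of two. The leading process is the annihilation of a pair in a spin singlet into phonons. At least two phonons are emitted, because a stable branch lies below the pair continuum at the same momentum. We define the recombination coefficient $\cR(T)$ by writing the equilibrium number of annihilations per unit volume and time as $\cR\cN_\uparrow\cN_\downarrow=\cR\cN^2/4$. Processes that involve a third quasiparticle have rates proportional to $e^{-3z}$ and can be dropped. Capture into a singlet bound state is counted as annihilation~\cite{triplet}.

Let $\nu$ be the function equal to $1$ on the quasiparticles and to $0$ on the phonons. Each annihilation changes $\sum\nu$ by two, so that
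\be\label{Gamma}
\Gamma\equiv Q[\nu]=\cR\,\cN^2\,.
\ee

\subsection{Evaluation from the relaxation of the quasiparticle number}\label{first}

Suppose first that the only departure from equilibrium is a quasiparticle chemical potential $\mu_q$, that is, $\varphi=\mu_q\nu$. Then
\be\label{rate}
\dot\cN+\cN\theta_n=-\frac{\Gamma}{T}\,\mu_q\,.
\ee
For a slow flow we can replace $\cN$ on the left by its equilibrium value $\cN(\rho,S)$. By Eq.~(\ref{cont}) the left side is then $I_2\theta_n-I_1\theta_s$, with
\be\label{I}
I_1=\frac{\partial\cN}{\partial\rho}\,,\qquad
I_2=\cN-S\frac{\partial\cN}{\partial S}-\rho\frac{\partial\cN}{\partial\rho}\,.
\ee
The heat production $\Gamma\mu_q^2/T$ takes Khalatnikov's form,
\be\label{Dq}
\cD_q=\frac T\Gamma\,(I_2\theta_n-I_1\theta_s)^2\,.
\ee

For $T\to0$ the entropy is carried by the phonons. Thus $T\propto c_s$ at fixed $S$, and $T\propto S^{1/3}$ at fixed $\rho$. Differentiating Eq.~(\ref{N}) we obtain
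\be
\rho I_1=-\lambda z\cN+{\cal O}(\cN)\,,\qquad
I_2=\left(\lambda-\tfrac13\right)z\cN+{\cal O}(\cN)\,,
\ee
where
\be\label{lambda}
\lambda=\frac{\partial\ln(\Delta/c_s)}{\partial\ln\rho}\,.
\ee
The factors $\cN^2$ cancel in Eq.~(\ref{Dq}). Comparing with Eq.~(\ref{D}) we find, to leading order in $T/\Delta$,
\be\label{main}
\rho\,\zeta_1^q=\lambda\left(\lambda-\tfrac13\right)\frac{\Delta^2}{\cR T}\,,\qquad
\zeta_2^q=\left(\lambda-\tfrac13\right)^2\frac{\Delta^2}{\cR T}\,,\qquad
\rho^2\zeta_3^q=\lambda^2\frac{\Delta^2}{\cR T}\,.
\ee
In $d$ dimensions $S_{\rm ph}\propto(T/c_s)^d$, and $1/3$ is replaced by $1/d$.

For a flow of frequency $\omega$ we must keep the change of $\cN$ due to $\mu_q$. At fixed density and entropy it equals $\mu_q/T$ times
\be
\langle\nu,\nu\rangle-\frac{\langle\nu,E\rangle^2}{\langle E,E\rangle}=\cN\,\frac{3S_{\rm ph}+\cN/2}{C}\,,
\ee
where we used $\langle\nu,\nu\rangle=\cN$, $\langle\nu,E\rangle=T(z+\frac12)\cN$ and $\langle E,E\rangle=T^2C$. Equation~(\ref{rate}) then gives
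\be\label{tau}
\zeta_i^q(\omega)=\frac{\zeta_i^q}{1-i\omega\tau}\,,\qquad
\frac1\tau=\frac{\cR\,\cN\,C}{3S_{\rm ph}+\cN/2}\,.
\ee
This holds when $\omega$ is below the rates of the other collisions and the wavelength is long enough to neglect the diffusion of quasiparticles. For $T\to0$ the rate $1/\tau\simeq\cR\cN$ is exponentially small.

\subsection{Evaluation from the Boltzmann equation}\label{second}

We now allow for an arbitrary deviation $\varphi$. An integration by parts in the last term of $s$ shows that $\langle\nu,s\rangle=T(I_2\theta_n-I_1\theta_s)$. Taking $\psi=\nu$ in Eq.~(\ref{var}) we therefore get $\cD\ge\cD_q$. This holds whatever the other collision rates are, since they do not enter $Q[\nu]$.

To obtain an upper bound we write $Q=Q_0+Q_1$, where $Q_1$ contains the collisions that change the quasiparticle number. For functions $\chi$ orthogonal to $\nu$ and $E$ we define
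\be
\widetilde Q[\chi]=Q[\chi]-\frac{Q[\nu,\chi]^2}{\Gamma}\,.
\ee
Since $Q[\nu,\chi]=Q_1[\nu,\chi]$ and $\Gamma=Q_1[\nu]$, the Cauchy--Schwarz inequality for $Q_1$ gives $\widetilde Q\ge Q_0$. We also define
\be
\cD_0=\frac1T\sup_\chi\frac{\langle\chi,s\rangle^2}{Q_0[\chi]}\,,\qquad
F=\sup_\chi\frac{Q[\nu,\chi]^2}{\Gamma\,\widetilde Q[\chi]}\,.
\ee
Any trial function can be written as $\psi=A\nu+\chi$ plus a multiple of $E$, and this last term drops out of Eq.~(\ref{var}). With $\widetilde A=A+Q[\nu,\chi]/\Gamma$ we have
\be
Q[\psi]=\Gamma\widetilde A^2+\widetilde Q[\chi]\,,\qquad
\langle\psi,s\rangle=\widetilde A\,\langle\nu,s\rangle+\langle\chi,s\rangle-\frac{\langle\nu,s\rangle\,Q[\nu,\chi]}{\Gamma}\,.
\ee
Using $\langle\nu,s\rangle^2=T\,\Gamma\,\cD_q$ and the definitions above,
\be
\frac{|\langle\psi,s\rangle|}{\sqrt T}\le\sqrt{\cD_q}\,\sqrt{\Gamma\widetilde A^2}+\Big(\sqrt{\cD_0}+\sqrt{F\cD_q}\Big)\sqrt{\widetilde Q[\chi]}\,.
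\ee
A last application of the Cauchy--Schwarz inequality yields
\be\label{bounds}
\cD_q\;\le\;\cD\;\le\;\cD_q+\Big(\sqrt{\cD_0}+\sqrt{F\cD_q}\Big)^2 .
\ee
These inequalities are exact consequences of Eq.~(\ref{boltz}), for all $\theta_n$ and $\theta_s$.

The quantity $\cD_0$ is the dissipation with the quasiparticle number frozen. The collisions of phonons with each other and with quasiparticles have rates that are powers of $T$~\cite{Castin,CT,CSK}. We take it as part of the kinetic description that they leave no other exponentially slow isotropic mode. The quasiparticle terms in $\cD_0$ then carry an uncompensated factor $\cN$, and $\cD_0$ reduces to the result for phonons alone. For $B>0$ it is of order $T^3$~\cite{EMM,Castin}. For $B<0$ one uses Eq.~(\ref{Dq}) for the phonon number, with $I_{1,2}\propto T^5$~\cite{EMM} and $\Gamma\propto T^3\cdot T^9$~\cite{CT}, which gives a result of order $1/T$.

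The meaning of $F$ follows from the identity $\inf_\chi Q[\nu+\chi]=\Gamma/(1+F)$. It measures how much recombination is slowed by the distortions that it produces, and there are two of them. One is the depletion of the most reactive quasiparticles. It is of order $\cR\cN$ times their thermalization time, and thus exponentially small. The other is the accumulation of emitted phonons that break a pair again~\cite{RT}. A phonon of energy $E_p$ can do so only by taking $2\Delta-E_p$ from the bath, at a rate proportional to $e^{-(2\Delta-E_p)/T}$. Hence $F\to0$ unless a finite fraction of the emitted bosons has energy arbitrarily close to $2\Delta$. In the models of Sec.~\ref{weak} each of them has energy $\Delta$, and $F$ is exponentially small. At strong coupling we assume $F\to0$; this is needed only for the upper bound.

We will see that $\cD_q$ diverges for $T\to0$. For $B>0$, Eq.~(\ref{bounds}) then shows that $\cD-\cD_q$ is a non-negative quadratic form whose diagonal entries are negligible compared with $\zeta_2^q$ and $\zeta_3^q$, provided $\lambda\neq0,\frac13$. Its off-diagonal entry is consequently negligible compared with $(\zeta_2^q\zeta_3^q)^{1/2}=|\zeta_1^q|$. For $\lambda=\frac13$ the argument still applies to $\zeta_3$. Thus Eq.~(\ref{main}) gives the exact leading behavior of the full coefficients. For $B<0$ it gives lower bounds on $\zeta_2$ and $\zeta_3$, which the phonons can raise by a term of order $1/T$.

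\section{Low energy theory of quasiparticle recombination}\label{recomb}

\subsection{Bounds at strong coupling}\label{strong}

Consider a singlet pair with total momentum ${\bf K}$ and energy $\Omega$. The threshold of the continuum is $\Omega_K=2\Delta$ for $K<2p_0$, and $\Omega_K=2E_{K/2}$ otherwise. Let $P(\Omega,K)$ be the annihilation probability summed over all incoming channels, known in chemical kinetics as the cumulative reaction probability~\cite{Miller}. Each channel carries a flux $d\Omega/2\pi$, so that
\be\label{flux}
\frac{\cR\cN^2}{4}=\int\frac{d^3K}{(2\pi)^3}\int_{\Omega_K}^\infty\frac{d\Omega}{2\pi}\,e^{-\Omega/T}P(\Omega,K)
\equiv\frac{4p_0^3}{3\pi^2}\,\frac{T}{2\pi}\,e^{-2z}\,\bar P\,.
\ee
The prefactor $4p_0^3/3\pi^2$ is the volume of the ball $K<2p_0$ divided by $(2\pi)^3$, which makes $\bar P$ the thermal average of $P$ for $T\to0$. With Eq.~(\ref{N}) the powers of $T$ cancel, and
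\be\label{RP}
\cR=\frac{4\bar P}{3m_*p_0}\,.
\ee

Close to threshold we describe the relative motion by an optical Hamiltonian $H-iW/2$. The Hermitian part $H$ contains the kinetic energy and all the elastic interactions. These may be strong, have a long range tail or support bound states. The operator $W\ge0$ describes annihilation. We assume that it can be taken independent of $\Omega$ in the thermal window, and that its eigenvalues are bounded, uniformly in $K$, by a sequence $w_j$ with
\be\label{trace}
\sum_jw_j<\infty\,.
\ee
This is the precise sense in which we take annihilation to be of short range. If the annihilation amplitude is a smooth function of the relative momentum, which the low energy theory restricts to a bounded region, then $w_j$ decreases faster than any power of $j$.

Let $G=(\Omega+i\eta-H+iW/2)^{-1}$ with $\eta>0$. For $\eta\to0$ the operator $2\eta GG^\dagger$ is $2\pi$ times the density of the scattering states generated by incoming waves of energy $\Omega$. Therefore
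\be
P=\lim_{\eta\to0}{\rm Tr}\,M\,,\qquad M=2\eta\,W^{1/2}GG^\dagger W^{1/2}\,.
\ee
From $i(G-G^\dagger)=G(W+2\eta)G^\dagger$ we obtain, with $X=W^{1/2}GW^{1/2}$,
\be
M=i(X-X^\dagger)-XX^\dagger=1-(1-iX)(1-iX)^\dagger .
\ee
The second form shows that $0\le M\le1$, a familiar property of reaction probability operators~\cite{Miller}. The first form, together with the sum rule $\int d\Omega\,i(G-G^\dagger)=2\pi$, shows that $\int d\Omega\,M\le2\pi W$. In the eigenbasis of $W$ each diagonal element obeys both constraints, so that
\be
\int_{\Omega_K}^\infty\frac{d\Omega}{T}\,e^{-(\Omega-\Omega_K)/T}M_{jj}\le\min\Big(1,\frac{2\pi w_j}{T}\Big)\,.
\ee
We sum over $j$ and integrate over ${\bf K}$. The region $K>2p_0$ adds a relative correction of order $\sqrt T$, and we find
\be\label{Pup}
\bar P\le\big[1+{\cal O}(\sqrt T)\big]\sum_j\min\Big(1,\frac{2\pi w_j}{T}\Big)\,,
\ee
independently of $H$.

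Under condition~(\ref{trace}) the sum $\sum_j\min(T,2\pi w_j)$ tends to zero with $T$, by dominated convergence. Hence $\cR T\to0$, and the common factor $\Delta^2/\cR T$ in Eq.~(\ref{main}) diverges. If $w_j={\cal O}(j^{-\alpha})$ with $\alpha>1$, splitting the sum at $j\sim T^{-1/\alpha}$ gives $\bar P={\cal O}(T^{-1/\alpha})$. For a smooth amplitude $\alpha$ is arbitrarily large.

A bound in the other direction follows if the elastic interaction is also of short range, as is assumed in the threshold theory of two rotons~\cite{Pit,RZ}. For $0<K<2p_0$ the energy of the pair is minimal on a circle of relative momenta. At zero angular momentum about ${\bf K}$ the relative motion is then two-dimensional, with a non-degenerate minimum. Its lowest partial wave obeys the two-dimensional threshold law~\cite{LL},
\be
{\cal S}_0=\frac{L+\ell-i\pi}{L+\ell+i\pi}\,,\qquad L=\ln\frac{\Delta}{\Omega-2\Delta}\,,
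\ee
where $\ell(K)$ is a complex constant, with ${\rm Im}\,\ell>0$ when this wave can annihilate. It follows that
\be
P\ge1-|{\cal S}_0|^2=\frac{4\pi\,{\rm Im}\,\ell}{|L+\ell+i\pi|^2}\,.
\ee
If annihilation occurs in this wave for some interval of $K$, we obtain
\be\label{Plow}
\bar P\ge\frac{\rm const}{\ln^2z}\,.
\ee
For a smooth amplitude, Eqs.~(\ref{Pup}) and (\ref{Plow}) together show that $\cR$ varies more slowly than any power of $T$.

\subsection{Explicit evaluation at weak fermion--boson coupling}\label{weak}

In $d=4-\epsilon$ dimensions the unitary gas is a weakly coupled system of fermions and of bosons of mass $2m$~\cite{NS}. The interaction is
\be
H_{\rm int}=-g\sum_{\bf q}b_{\bf q}^\dagger\,\Pi_{\bf q}+{\rm h.c.}\,,\qquad
\Pi_{\bf q}=\sum_{\bf p}c_{-{\bf p}\downarrow}c_{{\bf p}+{\bf q}\uparrow}\,,
\ee
in a unit volume. We use the following leading order results of Nishida and Son~\cite{NS}:
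\be\label{NSeq}
g^2=\frac{8\pi^2\epsilon}{m^2}\Big(\frac{m\Delta}{2\pi}\Big)^{\epsilon/2},\qquad
n=\frac{2\Delta^2}{g^2}\,,\qquad 2\mu+\varepsilon_b=\epsilon\Delta\,.
\ee
Here $\mu$ is the chemical potential per particle. The energy $\varepsilon_b$ is $-g^2$ divided by the four-fermion coupling. It vanishes at unitarity and is the two-body binding energy on the BEC side, and we take $|\varepsilon_b|\lesssim\epsilon\Delta$. At momenta of order $\sqrt{m\Delta}$ the bosons have energy $q^2/4m$, and the quasiparticles have energy $E_p=(e_p^2+\Delta^2)^{1/2}$, with $e_p=p^2/2m$.

Thermal quasiparticles have $e_p\sim\sqrt{\Delta T}\ll\Delta$, so we can evaluate the amplitude for a pair at rest. The pair annihilates into two bosons of momenta $\pm{\bf q}$, with $q^2/4m=\Delta$. Thus $e_q=2\Delta$ and $E_q=\sqrt5\,\Delta$. The Bogoliubov transformation
\be
c_{{\bf p}\uparrow}=u_p\gamma_{{\bf p}\uparrow}+v_p\gamma^\dagger_{-{\bf p}\downarrow}\,,\qquad
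c_{-{\bf p}\downarrow}=u_p\gamma_{-{\bf p}\downarrow}-v_p\gamma^\dagger_{{\bf p}\uparrow}\,,
\ee
has $u_pv_p=\Delta/2E_p$ and $u_0^2=1/2$. For ${\bf q}\neq0$ it gives
\be
\Pi_{\bf q}=\sum_{\bf p}\Big(u_pu_{|{\bf p}+{\bf q}|}\,\gamma_{-{\bf p}\downarrow}\gamma_{{\bf p}+{\bf q}\uparrow}
-v_pu_{|{\bf p}+{\bf q}|}\,\gamma^\dagger_{{\bf p}\uparrow}\gamma_{{\bf p}+{\bf q}\uparrow}
-u_pv_{|{\bf p}+{\bf q}|}\,\gamma^\dagger_{-{\bf p}-{\bf q}\downarrow}\gamma_{-{\bf p}\downarrow}\Big)+\cdots ,
\ee
where the omitted term creates a pair and does not contribute at this order.

The process occurs in second order. First one quasiparticle emits a boson and recoils, with matrix element $gu_0v_q$. The energy of this intermediate state exceeds $2\Delta$ by $E_q$. Then the two quasiparticles annihilate into the other boson, with matrix element $-gu_0u_q$. There are two choices for the recoiling quasiparticle and two orderings of the bosons, and the four terms are equal. Hence
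\be\label{amp}
{\cal M}=\frac{4g^2u_0^2u_qv_q}{E_q}=\frac{g^2\Delta}{E_q^2}=\frac{g^2}{5\Delta}\,.
\ee
The diagram in which the pair fuses into a virtual boson that splits through a fermion loop is of order $g^4$. Including a factor $1/2$ for identical bosons, the golden rule gives
\be\label{golden}
\cR=\pi{\cal M}^2\int\frac{d^dq}{(2\pi)^d}\,\delta\Big(2\Delta-\frac{q^2}{2m}\Big)\,.
\ee
For $d=4$ the integral is $m^2\Delta/2\pi^2$. Using Eq.~(\ref{NSeq}) we find
\be\label{R4}
\cR=\frac{g^4m^2}{50\pi\Delta}=\frac{8\pi\epsilon}{25}\,\frac{\Delta}{n}\,.
\ee

One correction is enhanced at low temperature. The exchange of a boson between the slow incoming quasiparticles gives an interaction of order $g^2/e_p$, and their density of states is of order $m^2\Delta$. The product is $\epsilon\sqrt{\Delta/T}$, so Eq.~(\ref{R4}) requires $T\gg\epsilon^2\Delta$. At lower temperature one enters the threshold regime of Sec.~\ref{strong}.

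The same calculation applies in three dimensions to a narrow Feshbach resonance at $1/a=0$~\cite{GR}. There $g^2=4\pi/(m^2r_*)$, where $-2r_*$ is the effective range, and the small parameter is $\varkappa=(r_*\sqrt{m\Delta})^{-1}$. The relation $n=2\Delta^2/g^2$ and the amplitude~(\ref{amp}) are unchanged. The integral in Eq.~(\ref{golden}) is now $m^{3/2}\Delta^{1/2}/\pi^2$, so that
\be\label{R3}
\cR=\frac{8\varkappa}{25}\,\frac{\Delta}{n}\,.
\ee
The density of states of the pair is of order $m^{3/2}\Delta/\sqrt{e_p}$. The enhanced correction is thus $\varkappa(\Delta/T)^{3/4}$, and Eq.~(\ref{R3}) requires $T\gg\varkappa^{4/3}\Delta$.

\section{Bulk viscosities at and near the unitarity limit}\label{unit}

At unitarity, scale invariance implies that $\cN/\rho$ depends only on $S/\rho$. Then $I_2=0$ at all temperatures, in agreement with Ref.~\cite{Son}, and
\be
\rho I_1=\cN-S\frac{\partial\cN}{\partial S}=\cN\Big[1-\left(z+\tfrac12\right)\frac SC\Big]\,.
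\ee
Substituting Eq.~(\ref{SC}) we obtain
\be\label{full}
\rho^2\zeta_3^q=\frac{T}{\cR}\left[\frac{(z-\frac52)S_{\rm ph}+z\cN}{3S_{\rm ph}+(z^2+z+\frac34)\cN}\right]^2 ,
\ee
which holds for $z\gg1$ and any ratio of the two entropies. For $T\to0$ the phonons dominate the bracket, and
\be\label{z3}
\rho^2\zeta_3^q=\frac{\Delta^2}{9\cR T}=\frac{m_*p_0\Delta^2}{12\,T\bar P}\,.
\ee
This is Eq.~(\ref{main}) with $\lambda=1/3$, as required by $\Delta\propto\rho^{2/3}$ and $c_s\propto\rho^{1/3}$.

The lower bound in Eq.~(\ref{bounds}) and condition~(\ref{trace}) are enough to conclude that $\zeta_3\to\infty$ for $T\to0$. For a smooth annihilation amplitude, and with the further assumptions made for the upper bound and for Eq.~(\ref{Plow}), we have
\be\label{law}
\frac{\rm const}{T^{1-1/\alpha}}\le\zeta_3\le{\rm const}\,\frac{\ln^2(\Delta/T)}{T}
\ee
for every $\alpha>1$ and for either sign of $B$. This contribution is absent from the particle-hole symmetric theory of Ref.~\cite{TK}. There the source $s$ is odd under reflection about the Fermi surface, so that $\langle\nu,s\rangle=0$.

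For a large but finite scattering length, $\Delta/E_F$ and $c_s/v_F$ are functions of $x=1/(k_Fa)$, where $E_F$, $v_F$ and $k_F$ are the Fermi energy, velocity and momentum. Since $x\propto\rho^{-1/3}$,
\be
\lambda=\frac13\,(1-\beta x)+{\cal O}(x^2)\,,\qquad
\beta=\frac{d}{dx}\ln\frac{\Delta/E_F}{c_s/v_F}\bigg|_{x=0}\,.
\ee
To leading order in $x$, Eq.~(\ref{main}) gives
\be\label{ratios}
\frac{\zeta_1^q}{\rho\,\zeta_3^q}=-\frac{\beta}{k_Fa}\,,\qquad
\frac{\zeta_2^q}{\rho^2\zeta_3^q}=\frac{\beta^2}{(k_Fa)^2}\,.
\ee
The powers of $1/a$ are those of Ref.~\cite{EMM}. The coefficients, however, depend neither on the curvature of the phonon branch nor on any collision rate.

In the $\epsilon$ expansion everything can be evaluated. At fixed four-fermion coupling $\varepsilon_b\propto\Delta^{\epsilon/2}$, a power fixed by dimensional analysis. Equation~(\ref{NSeq}) then gives, to leading order in $\epsilon$ and first order in $\varepsilon_b$,
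\be
mc_s^2=n\frac{\partial\mu}{\partial n}=\frac\epsilon4\Big(\Delta-\frac{\varepsilon_b}{2}\Big)\,,\qquad
\lambda=\frac1d-\frac{\varepsilon_b}{8\Delta}\,.
\ee
The phonon regime requires $T\ll\epsilon\Delta$. In the window $\epsilon^2\ll T/\Delta\ll\epsilon$, Eqs.~(\ref{main}) and (\ref{R4}) yield
\be\label{eps}
\rho^2\zeta_3=\frac{25}{128\pi\epsilon}\,\frac{n\Delta}{T}\,,\qquad
\rho\,\zeta_1=-\frac{\varepsilon_b}{2\Delta}\,\rho^2\zeta_3\,,\qquad
\zeta_2=\Big(\frac{\varepsilon_b}{2\Delta}\Big)^2\rho^2\zeta_3\,.
\ee

For the narrow resonance the gap equation is $2\mu=g^2\int\frac{d^3p}{(2\pi)^3}\big(\frac1{2e_p}-\frac1{2E_p}\big)$, so that $\mu\propto\Delta^{1/2}$ and $\mu\sim\varkappa\Delta$. Thus $\Delta\propto\rho^{1/2}$, $c_s\propto\rho^{1/8}$ and $\lambda=3/8$. For $\varkappa^{4/3}\ll T/\Delta\ll\varkappa$ we find
\be\label{narrow}
\rho^2\zeta_3=\frac{225}{512\varkappa}\,\frac{n\Delta}{T}\,,\qquad
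\rho\,\zeta_1=\frac{\rho^2\zeta_3}{9}\,,\qquad
\zeta_2=\frac{\rho^2\zeta_3}{81}\,.
\ee
Here $\zeta_1$ and $\zeta_2$ do not vanish, because $r_*$ breaks scale invariance. In both models the phonons are those of a weakly interacting Bose gas, with $B>0$. Their contribution to $\rho^2\zeta_3$ is at most of order $n$, and is negligible in Eqs.~(\ref{eps}) and (\ref{narrow}).

We close with an order of magnitude estimate for the unitary gas in three dimensions. We take $\Delta\simeq0.44E_F$~\cite{Schiro} and $c_s\simeq0.35v_F$~\cite{Ku}. A dispersion law $[(e_p-e_0)^2+\Delta^2]^{1/2}$ with $e_0\simeq0.8E_F$~\cite{CR} gives $p_0\simeq0.89k_F$ and $m_*\simeq0.28m$. Equations~(\ref{tau}), (\ref{RP}) and (\ref{full}) then give
\be
\begin{array}{lll}
T=0.05E_F:\quad&\rho^2\zeta_3^q\simeq0.3\,n/\bar P\,,\quad&1/\tau\simeq4\times10^{-5}\,\bar PE_F\,,\\[2pt]
T=0.1E_F:&\rho^2\zeta_3^q\simeq0.03\,n/\bar P\,,&1/\tau\simeq9\times10^{-3}\,\bar PE_F\,.
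\end{array}
\ee
Setting $\epsilon=1$ in Eq.~(\ref{R4}), which is an uncontrolled extrapolation, suggests $\bar P\approx1$. The phonon formula of Ref.~\cite{EMM}, with the values $c_1\simeq-0.021$ and $c_2\simeq0$ quoted there, gives $\rho^2\zeta_3\simeq0.15\,n\,(T/E_F)^3$. For $\bar P\approx1$ it is smaller than the quasiparticle term by about four orders of magnitude at the first temperature, and by two at the second.

\section{Conclusion}\label{concl}

We have shown that the static bulk viscosities of a cold Fermi superfluid cannot be obtained from the phonons alone, however low the temperature. The slow recombination of the gapped quasiparticles gives a contribution with no exponential suppression. At unitarity $\zeta_1=\zeta_2=0$ and, restoring the Planck and Boltzmann constants,
\be
\rho^2\zeta_3\simeq\frac{\Delta^2}{9\,\cR\,k_BT}=\frac{m_*p_0\,\Delta^2}{12\,\hbar^2\bar P\,k_BT}\,.
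\ee
This is the leading behavior for a convex phonon dispersion law, where it replaces the $T^3$ law, and it is a lower bound for a concave one. Away from unitarity the other two coefficients follow from Eq.~(\ref{ratios}). In $4-\epsilon$ dimensions the result is $\rho^2\zeta_3=25\hbar n\Delta/(128\pi\epsilon k_BT)$.

At strong coupling the divergence of $\zeta_3$ rests on kinetic theory and on the short range of annihilation, Eq.~(\ref{trace}). The upper bounds use in addition the absence of other bottlenecks, as stated in Sec.~\ref{second}, and the threshold law behind Eq.~(\ref{Plow}). We have bounded $\bar P$ for the unitary gas in three dimensions but have not computed its value. That requires the annihilation amplitude at energy $2\Delta$, which is outside the range of the phonon effective theory.

The limits $\omega\to0$ and $T\to0$ do not commute. According to Eq.~(\ref{tau}), the quasiparticles dominate the dissipation up to $\omega\tau\sim(\zeta_3^q/\zeta_3^{\rm ph})^{1/2}$, where $\zeta_3^{\rm ph}$ is the phonon contribution. Above this frequency their number is frozen, and the results of Refs.~\cite{EMM,Castin} apply as long as the phonons remain hydrodynamic. Our estimate puts $\hbar/\tau$ near $10^{-2}E_F$ at $k_BT\simeq0.1E_F$, which is comparable to the energies of long wavelength sound modes in present experiments. The relaxation could therefore appear as a frequency dependence of the damping of second sound, to which $\zeta_3$ contributes. Alternatively, $\cR$ could be measured from the decay of quasiparticles created by a pair-breaking pulse, and Eq.~(\ref{full}) would then predict $\zeta_3$ with no free parameter.

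\begin{thebibliography}{99}

\bibitem{Li} X. Li {\it et al.}, Science {\bf 375}, 528 (2022).

\bibitem{Yan} Z. Yan {\it et al.}, Science {\bf 383}, 629 (2024).

\bibitem{Khal} I. M. Khalatnikov, {\it An Introduction to the Theory of Superfluidity} (Benjamin, New York, 1965).

\bibitem{Son} D. T. Son, Phys. Rev. Lett. {\bf 98}, 020604 (2007).

\bibitem{EMM} M. A. Escobedo, M. Mannarelli and C. Manuel, Phys. Rev. A {\bf 79}, 063623 (2009), arXiv:0904.3023.

\bibitem{MTT} C. Manuel, J. Tarr\'us and L. Tolos, arXiv:1302.5447.

\bibitem{Castin} Y. Castin, {\it Phase spreading and temporal coherence of a pair-condensed Fermi gas at low temperature}, arXiv:1807.10476, Eq.~(11).

\bibitem{KCS} H. Kurkjian, Y. Castin and A. Sinatra, Phys. Rev. A {\bf 93}, 013623 (2016).

\bibitem{Biss} H. Biss {\it et al.}, Phys. Rev. Lett. {\bf 128}, 100401 (2022).

\bibitem{CT} Y. Castin and M. Tsimokha, {\it Phonon number relaxation in a 3D superfluid with a concave acoustic branch}, arXiv:2604.18298.

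\bibitem{WE} P. W\"olfle and D. Einzel, J. Low Temp. Phys. {\bf 32}, 39 (1978).

\bibitem{TK} P.-L. Taillat and H. Kurkjian, {\it Two-fluid hydrodynamics with fermionic quasiparticles in a superfluid Fermi gas}, arXiv:2612.30425.

\bibitem{SAS} M. Smith, A. V. Andreev and B. Z. Spivak, Phys. Rev. B {\bf 101}, 134508 (2020), arXiv:1907.08857.

\bibitem{RT} A. Rothwarf and B. N. Taylor, Phys. Rev. Lett. {\bf 19}, 27 (1967).

\bibitem{CR} J. Carlson and S. Reddy, Phys. Rev. Lett. {\bf 95}, 060401 (2005).

\bibitem{Ziman} J. M. Ziman, {\it Electrons and Phonons} (Oxford University Press, 1960), Chap.~7.

\bibitem{triplet} A triplet bound state, if there is one, cannot decay into phonons and is counted as two quasiparticles. As long as its energy exceeds $\Delta$, it changes $\cN$ and $\Gamma$ only by exponentially small fractions.

\bibitem{CSK} Y. Castin, A. Sinatra and H. Kurkjian, Phys. Rev. Lett. {\bf 119}, 260402 (2017).

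\bibitem{Miller} W. H. Miller, J. Chem. Phys. {\bf 62}, 1899 (1975); U. Manthe and W. H. Miller, J. Chem. Phys. {\bf 99}, 3411 (1993).

\bibitem{Pit} L. P. Pitaevskii, Sov. Phys. JETP {\bf 9}, 830 (1959).

\bibitem{RZ} J. Ruvalds and A. Zawadowski, Phys. Rev. Lett. {\bf 25}, 333 (1970). A unitarity limit on roton--roton scattering was noted by J. Yau and M. J. Stephen, Phys. Rev. Lett. {\bf 27}, 482 (1971).

\bibitem{LL} L. D. Landau and E. M. Lifshitz, {\it Quantum Mechanics}, 3rd ed. (Pergamon, Oxford, 1977), \S132.

\bibitem{NS} Y. Nishida and D. T. Son, Phys. Rev. Lett. {\bf 97}, 050403 (2006); Phys. Rev. A {\bf 75}, 063617 (2007).

\bibitem{GR} V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) {\bf 322}, 2 (2007).

\bibitem{Schiro} A. Schirotzek, Y. Shin, C. H. Schunck and W. Ketterle, Phys. Rev. Lett. {\bf 101}, 140403 (2008).

\bibitem{Ku} M. J. H. Ku, A. T. Sommer, L. W. Cheuk and M. W. Zwierlein, Science {\bf 335}, 563 (2012).

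\end{thebibliography}
\end{document}
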